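\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title[Log-supercritical NLW with axial symmetry]{A short proof of global well-posedness and scattering for the logarithmically energy-supercritical wave equation with axial symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bulut and Dodson that axially symmetric solutions of $u_{tt}-\Delta u+u^3\log(3+u^2)=0$ on $\R^4$ are global and scatter. Multiplication by the distance to the axis turns the problem into a wave equation in the plane. The weighted Strichartz estimate behind the theorem then reduces to H\"older's inequality between the classical estimates in dimensions two and four, and the weighted Morawetz estimate reduces to the balance of momentum in a half-plane. Gronwall's inequality completes the argument.
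\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to simplify the large-data theory of the defocusing wave equation
\begin{align*}
\textrm{(NLW)}\quad\left\{\begin{array}{l}u_{tt}-\Delta u+F(u)=0,\quad (t,x)\in\R\times\R^4,\\ (u,u_t)|_{t=0}=(u_0,u_1),\end{array}\right.
\end{align*}
for real-valued, axially symmetric data, where
\begin{align*}
F(u)=u^3\ell(u),\qquad \ell(u)=\log(3+u^2).
\end{align*}
Solutions conserve the energy
\begin{align*}
E=\int_{\R^4}\Big(\tfrac12|\nabla u|^2+\tfrac12u_t^2+G(u)\Big)dx,\qquad G(u)=\int_0^uF(s)\,ds.
\end{align*}
The cubic power is energy-critical in four dimensions, so the factor $\ell$ makes (NLW) {\it slightly energy-supercritical}. For large odd powers in place of $F$, finite-time blowup from smooth radial data has recently been obtained in \cite{SWZ}.

The study of logarithmically supercritical wave equations began with Tao \cite{Tao}. Building on an argument of Ginibre, Soffer and Velo \cite{GSV}, he proved global regularity for radial data on $\R^3$ with the nonlinearity $u^5\log(2+u^2)$. Shih \cite{Shih} allowed powers of the logarithm up to $4/3$, and Roy \cite{Roy} removed the symmetry assumption for a small power of a double logarithm. See also \cite{CH} for slightly supercritical powers.

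Bulut and Dodson \cite{BD} discovered that on $\R^4$ a full logarithm can be handled under partial symmetry. Write $x=(x',y)\in\R^3\times\R$ and $r=|x'|$, and call a function {\it symmetric} if it depends on $x$ only through $(r,y)$. Set
\begin{align*}
\tilde H^{5/2}=\dot H^1(\R^4)\cap\dot H^{5/2}(\R^4),\qquad X=\tilde H^{5/2}\times H^{3/2}(\R^4).
\end{align*}
We write $u[t]=(u(t),u_t(t))$ and denote the free wave propagator by $S(t)$. The following is their main result, \cite[Theorem 1.2]{BD}, with the bound made explicit.

\begin{theorem}[Axially symmetric log-supercritical NLW on $\R^4$]\label{t.main}
Let $(u_0,u_1)\in X$ be symmetric, with energy $E$. Then the solution $u$ of (NLW) is global, and
\begin{align}
\sup_{t\in\R}\|u[t]\|_X\le\big(3+E+\|u[0]\|_X\big)^{Ce^{CE}}\label{e.bound}
\end{align}
for an absolute constant $C$. Moreover, $u$ scatters: there are $U_\pm\in X$ such that $\|u[t]-S(t)U_\pm\|_X\to0$ as $t\to\pm\infty$.
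\end{theorem}

We keep the strategy of \cite{BD}, which is to pair a Morawetz estimate with weight $r^{-1}$ against an $L^4_{t,x}$ Strichartz estimate with weight $r^{1/4}$. Both estimates are due to Bulut and Dodson, as is the idea of integrating by parts to control $|\nabla u|^2$. We prove everything we need from scratch, and the simplification is in three places.

The main one is the Strichartz estimate. In \cite{BD} it is deduced from an estimate for a larger symmetry class, which is proved by dyadic decompositions in space and frequency together with Bessel function asymptotics. We observe instead that a symmetric free wave $\phi$ obeys {\it two} classical estimates at regularity $\dot H^{1/2}$. It lies in $L^{10/3}(\R^{1+4})$, and $r\phi$, being a free wave in the variables $(t,r,y)$, lies in $L^6(\R^{1+2})$. H\"older's inequality between the two gives exactly $r^{1/4}\phi\in L^4(\R^{1+4})$.

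Second, the same substitution gives the Morawetz estimate from the single multiplier $\partial_r$. Third, we estimate the nonlinearity by an expression which is linear in the highest norm and keeps the logarithm in the coefficient. Gronwall's inequality then replaces the continuity argument and the induction over intervals with shrinking thresholds used in \cite{BD,Tao}. We also supply proofs of two points which \cite{BD} states without details: the Strichartz estimate for the Hessian, whose entries are not symmetric, and scattering in $X$.

The substitution $\phi\mapsto r\phi$ is the classical one for radial waves on $\R^3$. The way the logarithm is absorbed goes back to \cite{Tao} and, as noted there, resembles the argument of Beale, Kato and Majda \cite{BKM}. In Fourier restriction theory, block symmetry is exploited in \cite{MO}, and is combined with two-dimensional estimates in \cite{KLOS}. We do not revisit the other results of \cite{BD}, on radial data of lower regularity and on product-type symmetry.

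\subsection*{Outline}
Section \ref{s.prelim} records the standard facts we use and the reduction to the plane. Section \ref{s.str} contains the weighted Strichartz estimates. In Section \ref{s.proof} we prove the Morawetz estimate, the nonlinear estimate and Theorem \ref{t.main}.

\section{Preliminaries}\label{s.prelim}

The constants denoted by $C$ or implicit in $\lesssim$ are absolute. We put $\Box=\partial_t^2-\Delta$ and $\cH^s=\dot H^s\times\dot H^{s-1}$, so that $X=\cH^1\cap\cH^{5/2}$. The operators $S(t)$ are unitary on each $\cH^s$ and preserve symmetry. We write $D^2$ for the spatial Hessian and $D^0$ for the identity. By {\it test data} we mean symmetric Schwartz data whose Fourier transforms have compact support away from the origin. They are dense among the symmetric elements of $\cH^{1/2}$ and of $X$.

\subsection{Local theory and Strichartz estimates}

Direct differentiation gives
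\begin{align}
|F'(s)|\lesssim s^2\ell(s),\qquad |F''(s)|\lesssim|s|\ell(s).\label{e.F}
\end{align}
By Sobolev embedding, $u\in\tilde H^{5/2}$ implies $u\in L^4\cap L^\infty$ and $\nabla u\in L^4$. The chain rule therefore shows that $F$ maps $\tilde H^{5/2}$ into $H^2\cap L^{8/5}$ and is Lipschitz on bounded sets. The contraction principle applied to Duhamel's formula gives a unique maximal solution of (NLW) with $u[\cdot]\in C(I;X)$, which continues as long as $\|u[t]\|_X$ stays bounded. It conserves energy, and by uniqueness it is symmetric if its data are.

The only dispersive input is the theorem of Strichartz \cite{Str}: if $\Box\phi=0$ on $\R^{1+d}$, then
\begin{align}
\|\phi\|_{L^{2(d+1)/(d-1)}(\R^{1+d})}\lesssim\|\phi[0]\|_{\cH^{1/2}(\R^d)}.\label{e.str}
\end{align}
We use it for $d=2$ and $d=4$, where the exponents are $6$ and $10/3$.

\subsection{Reduction to the plane}

For symmetric $f$, define $f^\sharp(r,y)=rf(r,0,0,y)$ for $(r,y)\in\R^2$. This function is odd in $r$. On the half-plane $\Omega=\{r>0\}$ it equals $rf$, and integration of symmetric functions is given by $dx=4\pi r^2\,dr\,dy$. The spherical mean of $e^{-ix'\cdot\xi'}$ is $\sin(r|\xi'|)/(r|\xi'|)$, so $(\widehat f\,)^\sharp=2\pi i\,\widehat{f^\sharp}$. Hence
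\begin{align}
(\Delta f)^\sharp=(\partial_r^2+\partial_y^2)f^\sharp,\qquad \|f\|_{\dot H^s(\R^4)}^2=2\pi\|f^\sharp\|_{\dot H^s(\R^2)}^2,\label{e.plane}
\end{align}
first for test data and then by density.

\section{Weighted Strichartz estimates with axial symmetry}\label{s.str}

Throughout this section $k\in\{0,2\}$. The case $k=2$ gives the global bound, while $k=0$ is needed only for scattering at low frequencies. For a time interval $J$, set
\begin{align*}
\|f\|_{Y(J)}=\|r^{1/4}f\|_{L^4(J\times\R^4)},\qquad \|f\|_{Y'(J)}=\|r^{-1/4}f\|_{L^{4/3}(J\times\R^4)}.
\end{align*}

\begin{lemma}\label{l.free}
Let $\phi$ be a symmetric free wave, with data in $\cH^{1/2}$ if $k=0$ and in $X$ if $k=2$. Then
\begin{align*}
\|D^k\phi\|_{Y(\R)}\lesssim\|\phi[0]\|_{\cH^{k+1/2}}.
\end{align*}
\end{lemma}

\begin{proof}
We may assume that $\phi$ has test data. For a symmetric function $f\ge0$, write $rf^4=f^{5/2}\cdot rf^{3/2}$. H\"older's inequality gives
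\begin{align}
\iint rf^4\,dx\,dt\le\Big(\iint f^{10/3}\,dx\,dt\Big)^{3/4}\Big(4\pi\int_\R\int_\Omega(rf)^6\,dr\,dy\,dt\Big)^{1/4}.\label{e.holder}
\end{align}
Take $f=|D^k\phi|$, the Euclidean norm of $D^k\phi$, which is symmetric. By \eqref{e.plane}, $v=\phi^\sharp$ is a free wave on $\R^{1+2}$. Thus \eqref{e.str} in dimensions four and two yields
\begin{align*}
\|D^k\phi\|_{L^{10/3}(\R^{1+4})}+\|D^kv\|_{L^6(\R^{1+2})}\lesssim\|\phi[0]\|_{\cH^{k+1/2}}.
\end{align*}
For $k=0$ we have $rf=|v|$, and the proof is complete.

For $k=2$ it remains to bound $r|D^2\phi|$ by $D^2v$ in $L^6(\R\times\Omega)$. We have
\begin{gather*}
|D^2\phi|^2=\phi_{rr}^2+2\phi_{ry}^2+\phi_{yy}^2+2(\phi_r/r)^2,\\
r\phi_{rr}=v_{rr}-2\phi_r,\qquad r\phi_{ry}=v_{ry}-\phi_y,\qquad r\phi_{yy}=v_{yy},
\end{gather*}
so $r|D^2\phi|\lesssim|D^2v|+|\nabla\phi|$. Differentiating $\phi(t,r,y)=\int_0^1v_r(t,\sigma r,y)\,d\sigma$ and using Minkowski's inequality, as in the usual proof of Hardy's inequality, we obtain
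\[
\|\nabla\phi\|_{L^6(\R\times\Omega)}\le\int_0^1\sigma^{-1/6}\,d\sigma\;\|D^2v\|_{L^6(\R\times\Omega)}.\qedhere
\]
\end{proof}

In the rest of this section, $\phi$ is a symmetric solution of $\Box\phi=H$ on an interval $[0,T)$, $T\le\infty$, with
\begin{align*}
\phi[\cdot]\in C([0,T);X),\qquad H\in C([0,T);H^2\cap L^{8/5}),\qquad \phi[0]\in\cH^{k+1/2}.
\end{align*}
Since $L^{8/5}\subset\dot H^{-1/2}$, the source $H$ is continuous with values in $\dot H^{k-1/2}$. Duhamel's formula reads
\begin{align}
S(-t)\phi[t]-S(-t_0)\phi[t_0]=\Phi([t_0,t]),\qquad \Phi(J):=\int_JS(-s)(0,H(s))\,ds.\label{e.duh}
\end{align}
Together with Lemma \ref{l.free} and Minkowski's inequality, it shows that $\phi[t]\in\cH^{k+1/2}$ and that $\|D^k\phi\|_{Y(J)}$ is finite for compact $J$. The inhomogeneous estimates follow from Lemma \ref{l.free} in the standard way.

\begin{lemma}\label{l.inhom}
For $J=[t_0,t_1]\subset[0,T)$,
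\begin{align}
\|\Phi(J)\|_{\cH^{k+1/2}}&\lesssim\|\Delta^{k/2}H\|_{Y'(J)},\label{e.dual}\\
\|D^k\phi\|_{Y(J)}&\lesssim\|\phi[t_0]\|_{\cH^{k+1/2}}+\|\Delta^{k/2}H\|_{Y'(J)}.\label{e.ret}
\end{align}
\end{lemma}

\begin{proof}
If $\psi$ is a free wave with test data, then
\begin{align*}
\langle\Delta^{k/2}\Phi(J),\psi[0]\rangle_{\cH^{1/2}}=\iint_{J\times\R^4}\Delta^{k/2}H\;|\nabla|^{-1}\psi_t\,dx\,dt.
\end{align*}
Here $|\nabla|^{-1}\psi_t$ is a symmetric free wave with the same $\cH^{1/2}$ norm as $\psi$. Since $\Phi(J)$ is symmetric, H\"older's inequality and Lemma \ref{l.free} give \eqref{e.dual}.

For \eqref{e.ret} we must bound $D^k$ of the first component of $S(t)\Phi([t_0,t])$. We recall the argument of Christ and Kiselev \cite{CK}. Normalize $\|\Delta^{k/2}H\|_{Y'(J)}=1$, and bisect $J$ repeatedly so that $\|\Delta^{k/2}H\|_{Y'}^{4/3}$ is halved each time. Step $n$ produces $2^{n-1}$ pairs $(J^-,J^+)$ of left and right halves. For fixed $t$, the intervals $J^-$ with $t\in J^+$ tile $[t_0,t]$, up to a set on which $H=0$. Therefore
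\begin{align*}
S(t)\Phi([t_0,t])=\sum_{n\ge1}\ \sum_{\text{step }n}1_{J^+}(t)\,S(t)\Phi(J^-).
\end{align*}
By Lemma \ref{l.free} and \eqref{e.dual}, each term of step $n$ contributes $O(2^{-3n/4})$ to the $Y(J)$ norm. These terms have disjoint time supports, so the total is $O(\sum_n2^{n/4}2^{-3n/4})=O(1)$.
\end{proof}

We will use these estimates in the following form.

\begin{corollary}\label{c.growth}
Suppose that $b\ge0$ is locally integrable on $[0,T)$ and that, for all $t$,
\begin{align}
\|r^{-1/4}\Delta^{k/2}H(t)\|_{L^{4/3}_x}\lesssim b(t)^{1/2}\|r^{1/4}D^k\phi(t)\|_{L^4_x}.\label{e.hyp}
\end{align}
Then
\begin{align*}
\|\phi[t]\|_{\cH^{k+1/2}}\le2\exp\Big(C\int_0^tb\Big)\|\phi[0]\|_{\cH^{k+1/2}}.
\end{align*}
If $\int_0^Tb<\infty$, then $S(-t)\phi[t]$ is Cauchy in $\cH^{k+1/2}$ as $t\to T$.
\end{corollary}

\begin{proof}
Let $J=[t_0,t_1]$ and $\beta=(\int_Jb)^{1/2}$. By H\"older's inequality in time,
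\begin{align*}
\|\Delta^{k/2}H\|_{Y'(J)}\lesssim\beta\|D^k\phi\|_{Y(J)}<\infty.
\end{align*}
If $\beta$ is below a small absolute constant, this term can be absorbed into the left side of \eqref{e.ret}. Then \eqref{e.duh} and \eqref{e.dual} give
\begin{align*}
\|S(-t_1)\phi[t_1]-S(-t_0)\phi[t_0]\|_{\cH^{k+1/2}}\le C\beta\|\phi[t_0]\|_{\cH^{k+1/2}}.
\end{align*}
Thus the norm at most doubles on each interval where $\beta$ is small enough, and $[0,t]$ is a union of at most $1+C\int_0^tb$ such intervals. This proves the first claim. The second follows from the first and the last display.
\end{proof}

\section{Proof of Theorem \ref{t.main}}\label{s.proof}

The proof compares the two quantities
\begin{align*}
m_u=\int_{\R^4}\frac{u^4\ell(u)}{r}\,dx,\qquad b_u=\int_{\R^4}\frac{u^4\ell(u)^2}{r}\,dx.
\end{align*}
The first is integrable in time, and the second governs the growth of the solution. We begin with the estimate of Morawetz type (cf.\ \cite{Mor} and \cite[Proposition 4.1]{BD}).

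\begin{proposition}\label{p.mor}
If $u$ is a symmetric solution of (NLW) on $I$, then $\int_Im_u\,dt\le4E$.
\end{proposition}

\begin{proof}
By \eqref{e.plane}, $v=u^\sharp$ solves $v_{tt}=v_{rr}+v_{yy}-rF(u)$ on $\Omega$. Also $v_t,v_r,v_y\in C(I;H^1(\R^2))$ and $v_{tt}\in C(I;L^2(\R^2))$, which justifies the computation below. Let
\begin{align*}
P(t)=\int_\Omega v_tv_r\,dr\,dy,\qquad\text{so that}\qquad |P(t)|\le\frac1{8\pi}\|u[t]\|_{\cH^1}^2\le\frac{E}{4\pi}.
\end{align*}
We have $rF(u)v_r=ruF(u)+r^2\partial_rG(u)$, and $v_t,v_y$ vanish on $r=0$. Hence
\begin{align*}
P'(t)&=\int_\Omega\Big(\tfrac12\partial_r(v_t^2+v_r^2-v_y^2)-rF(u)v_r\Big)dr\,dy\\
&=-\frac12\int_\R v_r(t,0,y)^2\,dy-\int_\Omega r\big(uF(u)-2G(u)\big)\,dr\,dy.
\end{align*}
Since $\ell$ increases with $|u|$, we have $G(u)\le\frac14u^4\ell(u)$. Thus $P'\le-m_u/(8\pi)$, and it remains to integrate in time.
\end{proof}

Next we verify \eqref{e.hyp} for the nonlinearity.

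\begin{lemma}\label{l.nonlin}
For $u\in\tilde H^{5/2}$,
\begin{align*}
\|r^{-1/4}\Delta F(u)\|_{L^{4/3}}\lesssim b_u^{1/2}\|r^{1/4}D^2u\|_{L^4}.
\end{align*}
\end{lemma}

\begin{proof}
Put $q=|u|\ell(u)^{1/2}$ and $g=\ell(u)^{1/2}|\nabla u|^2$. Then $\|r^{-1/4}q\|_{L^4}=b_u^{1/4}$ and $g\in L^2$, and \eqref{e.F} gives
\begin{align*}
|\Delta F(u)|\lesssim q\,\big(q|D^2u|+g\big).
\end{align*}
Let $h(s)=\int_0^s\ell$, so that $|h(s)|\le|s|\ell(s)$. The vector field $h(u)|\nabla u|^2\nabla u$ lies in $W^{1,1}(\R^4)$, so its divergence has integral zero. This means that
\begin{align*}
\int g^2\,dx=-\int h(u)\operatorname{div}\big(|\nabla u|^2\nabla u\big)\,dx\lesssim\int g\,q|D^2u|\,dx,
\end{align*}
and therefore $\|g\|_{L^2}\lesssim\|qD^2u\|_{L^2}$. Two applications of H\"older's inequality now give
\[
\|r^{-1/4}\Delta F(u)\|_{L^{4/3}}\lesssim b_u^{1/4}\|qD^2u\|_{L^2}\le b_u^{1/2}\|r^{1/4}D^2u\|_{L^4}.\qedhere
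\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
By time reversal it suffices to consider $t\ge0$. Let $[0,T)$ be the maximal forward interval of existence, and set
\begin{align*}
B(t)=\int_0^tb_u\,ds,\qquad \Lambda=\log\big(3+E+\|u[0]\|_X\big).
\end{align*}
Since
\begin{align}
b_u(t)\le m_u(t)\log\big(3+\|u(t)\|_{L^\infty}^2\big),\label{e.bm}
\end{align}
the function $B$ is finite on $[0,T)$.

\smallskip
{\it The global bound.} By Lemma \ref{l.nonlin}, Corollary \ref{c.growth} applies with $k=2$, $\phi=u$ and $b=b_u$. Combining it with conservation of energy, we get
\begin{align}
\|u[t]\|_X\le e^{C(\Lambda+B(t))}.\label{e.X}
\end{align}
As $\|u(t)\|_{L^\infty}\lesssim\|u[t]\|_X$, inserting this in \eqref{e.bm} gives $B'\le Cm_u\,(\Lambda+B)$. By Gronwall's inequality and Proposition \ref{p.mor},
\begin{align*}
\Lambda+B(t)\le\Lambda e^{CE},\qquad 0\le t<T.
\end{align*}
With \eqref{e.X}, this proves \eqref{e.bound} on $[0,T)$. Hence $T=\infty$ and $\int_0^\infty b_u\,dt<\infty$.

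\smallskip
{\it Scattering.} Corollary \ref{c.growth} now shows that $S(-t)u[t]$ is Cauchy in $\cH^{5/2}$ as $t\to\infty$. To treat $\cH^1$, fix $\varepsilon>0$. Let $w$ be the solution of (NLW) whose data are obtained from $u[0]$ by restricting the Fourier transform to $|\xi|\le\lambda$. These data are symmetric and tend to zero in $X$ as $\lambda\to0$. For small $\lambda$, conservation of energy thus gives $\|w[t]\|_{\cH^1}\le\varepsilon$ for all $t$. By the first part of the proof, $w$ is global and bounded in $X$, and $\int_0^\infty b_w\,dt<\infty$.

The difference $\phi=u-w$ has data in $\cH^{1/2}$, and by \eqref{e.F},
\begin{align*}
|\Box\phi|=|F(u)-F(w)|\lesssim\big(u^2\ell(u)+w^2\ell(w)\big)|\phi|.
\end{align*}
By H\"older's inequality, \eqref{e.hyp} holds with $k=0$ and $b=b_u+b_w$. So $S(-t)\phi[t]$ is Cauchy in $\cH^{1/2}$. It is also bounded in $\cH^{5/2}$, and hence Cauchy in $\cH^1$ by interpolation. It follows that
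\begin{align*}
\limsup_{t,t'\to\infty}\|S(-t)u[t]-S(-t')u[t']\|_{\cH^1}\le2\varepsilon.
\end{align*}
Since $\varepsilon$ is arbitrary, $S(-t)u[t]$ is Cauchy in $X$. Its limit is the required $U_+$.
\end{proof}

\end{document}
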